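# Entropy dissipation and metastability in a condensed zero-range dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-range process with rates $c(k)=1+b/k+O(k^{-2})$ at a fixed density above the condensation threshold. For every $b>2$, on the complete graph and on tori of every dimension, we prove that a single condensate forms from any initial configuration and then moves as an explicit Markov chain. The approximation holds in total variation for the whole configuration, uniformly in time. We deduce sharp asymptotics for the spectral gap and the mixing time. On the complete graph with $L$ vertices the entropy dissipation constant is of order $L^b\log L$.

## 1. Introduction, Models and Results

Entropy dissipation inequalities quantify how fast a particle system forgets its initial state. For zero-range processes they are well understood when the jump rates grow linearly. Caputo and Posta [CP] proved that on the complete graph the entropy dissipation constant is then bounded uniformly in the volume and in the number of particles. See [DP] for the local dynamics and [HS2] for inhomogeneous rates. As noted in [CP], uniformity is lost without a growth assumption, already for constant rates [Mo].

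The loss is much more severe when the rates decrease, because the system then has a phase transition: above a critical density, a positive fraction of the particles sits on one vertex. This paper describes the approach to equilibrium in that phase.

Let $V$ be a set of $L$ vertices and let $r(x,y)$ be symmetric irreducible weights with $\sum_{y\ne x}r(x,y)\le1$. On the set $\Omega$ of configurations $\eta\in\mathbb N^V$ with $N$ particles, consider the generator
$$\mathcal Lf(\eta)=\sum_{x,y}r(x,y)\,c(\eta_x)\,[f(\eta^{xy})-f(\eta)],\qquad P_t=e^{t\mathcal L},$$
where $\eta^{xy}$ is $\eta$ with one particle moved from $x$ to $y$. We assume throughout that
$$c(0)=0,\qquad c(k)>0\ \ (k\ge1),\qquad c(k)=1+\frac bk+O(k^{-2}),\qquad b>2. \tag{H}$$
Let $\mu$ be the probability on $\mathbb N$ proportional to $1/(c(1)\cdots c(k))$. Then $\mu(k)=Ak^{-b}(1+O(1/k))$ for some $A>0$, and $\mu$ has a finite mean $\rho_c$. We also write $\mu$ for products of this measure over any set of vertices. The reversible law is $\nu(\eta)=\mu(\eta)/Z$, with $Z=\mu(\Omega)$. We let
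$$L\to\infty,\qquad N/L\to\rho\in(\rho_c,\infty),\qquad m:=N-\rho_cL .$$
Under $\nu$, one vertex holds about $m$ particles and the others are nearly independent with law $\mu$ [E, JMP, GSS, AL].

Let $M=\max_x\eta_x$, and let $X$ be a uniformly chosen maximizer. Write $\iota_x(\eta)$ for the probability that $X=x$ given $\eta$. The law of the *well* at $x$ is $\nu_x=L\,\iota_x\,\nu$. For a probability $p$ on $V$ we set $\nu_p=\sum_xp(x)\nu_x$, so that uniform $p$ gives $\nu$.

The letter $\zeta$ always denotes a configuration with $N-1$ particles, and $\zeta+x$ is $\zeta$ with one more particle at $x$. Let $\mathcal D(u,v)=\frac12\sum_{x,y}r(x,y)(u(x)-u(y))(v(x)-v(y))$. Since $c(k+1)\mu(k+1)=\mu(k)$, the Dirichlet form is
$$\mathcal E(f,g)=-\nu[f\mathcal Lg]=\frac1Z\sum_\zeta\mu(\zeta)\,\mathcal D\big(f(\zeta+\cdot),g(\zeta+\cdot)\big), \tag{1.1}$$
a representation exploited in [HS1]. We abbreviate $\mathcal E(f)=\mathcal E(f,f)$, and similarly for $\mathcal D$. The entropy dissipation constant is
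$$\gamma(L,N)=\sup_{f>0}\frac{\mathrm{Ent}_\nu(f)}{\mathcal E(f,\log f)},\qquad \mathrm{Ent}_\nu(f)=\nu[f\log f]-\nu[f]\log\nu[f].$$
Recall that $\mathcal E(f,\log f)\ge4\,\mathcal E(\sqrt f)$.

Let $h_{xy}$ minimize $\mathcal D(u)$ subject to $u(x)=1$, $u(y)=0$. The effective resistance is $R(x,y)=1/\mathcal D(h_{xy})\ge1$, and we put $R=\max R(x,y)$. With $B=\int_0^1u^b(1-u)^b\,du$, define a Markov generator $Q$ on $V$ and a time scale $\theta$ by
$$Q(x,y)=\frac{\kappa}{R(x,y)}\quad(x\neq y),\qquad \kappa=\frac{A}{B\,m^{b+1}},\qquad \theta=RL^b .$$

Godrèche and Luck [GL] predicted that the condensate moves on the time scale $L^b$ in mean field, and $L^{b+1}$ on the symmetric cycle. For a fixed graph and $N\to\infty$, its motion was derived by Beltrán and Landim [BL]. See [S] for non-reversible walks, [BCL] for the formation of the condensate on a fixed graph, and [BN] for growing graphs with diverging density. The closest work to ours is that of Armendáriz, Grosskinsky and Loulakis [AGL]. They treat fixed density on the cycle, for $b>20$ and for initial states that already contain a condensate. To our knowledge the remaining values of $b$, higher dimensions, the spectral gap and the worst-case mixing time were open.

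We write $a\lesssim a'$ if $a\le Ca'$ for all large $L$, with $C$ depending only on $c$ and $\rho$. Our first result needs no assumption on the graph.

**Theorem 1.1.** *Assume (H). For every $f:\Omega\to\mathbb R$,*
$$\frac1L\sum_x\mathrm{Var}_{\nu_x}(f)\lesssim RL^2\,\mathcal E(f), \tag{1.2}$$
$$\mathrm{Ent}_\nu(f^2)\lesssim \log L\,\big(RL^2\,\mathcal E(f)+\nu[f^2]\big). \tag{1.3}$$

For the motion of the condensate we assume:

**(G)** Either $(V,r)$ is vertex-transitive and $R=L^{o(1)}$, or it is the cycle with $r(x,x\pm1)=1/2$.

This includes the complete graph, with $r=1/L$ as in [CP], and all tori $(\mathbb Z/n\mathbb Z)^d$, with $L=n^d$ and $r=1/(2d)$ on edges. Let $q=\sum_{y\ne x}Q(x,y)$, and write $\|\cdot\|$ for the total variation distance.

**Theorem 1.2.** *Assume (H) and (G). There is $\epsilon=\epsilon(b)>0$ such that the following hold for large $L$.*

1. *For every probability $p$ on $V$ and every $t\ge0$, $\ \|\nu_pP_t-\nu_{pe^{tQ}}\|\le L^{-\epsilon}$.*
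2. *For every $\eta\in\Omega$ there is a probability $p$ on $V$ such that $\|P_t(\eta,\cdot)-\nu_{pe^{tQ}}\|\le L^{-\epsilon}$ for all $t\ge L^{-\epsilon}\theta$.*
3. *The spectral gaps satisfy $\mathrm{gap}(\mathcal L)/\mathrm{gap}(Q)\to1$.*
4. *The entropy dissipation constant satisfies $q^{-1}\log L\lesssim\gamma(L,N)\lesssim\theta\log L$.*

**Corollary 1.3.** *Assume (H).*

*(a) On the complete graph and on tori of dimension $d\ge2$, set*
$$T_L=\frac{B}{A}\,(\rho-\rho_c)^{b+1}R_*L^b .$$
*Here $R_*=2$ for the complete graph and $R_*=\frac2\pi\log L$ for $d=2$. For $d\geq3$, $R_*$ is twice the expected number of visits to the origin of simple random walk on $\mathbb Z^d$. Then, for every $s>0$,*
$$T_L\,\mathrm{gap}(\mathcal L)\to1,\qquad \max_\eta\|P_{sT_L}(\eta,\cdot)-\nu\|\to e^{-s},\qquad \gamma(L,N)\asymp T_L\log L .$$
*On the time scale $T_L$, the finite-dimensional laws of $X$ started from $\nu_x$ are asymptotic, in total variation, to those of a particle that jumps at rate one to a uniform vertex.*

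*(b) On the cycle, the relaxation time and the mixing time are of order $L^{b+1}$. From $\nu_0$, the finite-dimensional laws of $X_{t/\kappa}/L$ converge to those of the symmetric pure-jump Lévy process on $\mathbb R/\mathbb Z$ with jump measure $du/(2u(1-u))$, $0<u<1$.*

Some comments on these results and their proofs follow.

1. The range $b>2$ is optimal: for $b\le2$ there is no condensation at finite density. By (1.3), on any graph the relative entropy falls to $O(\log L)$ in time $O(RL^2\log^2L)$. This is negligible compared with $\theta$ exactly when $b>2$.

2. The theorem in [AGL] gives path-space convergence for a trace process. We do not address path-space tightness, but we control the law of the full configuration at all times. On the cycle we determine $\gamma(L,N)$ only up to a factor $\log L$.

3. Section 2 proves Theorem 1.1. Its main ingredient is a Hardy inequality, obtained from canonical paths [JS] in which the fullest vertex serves as a reservoir. Section 3 proves Theorem 1.2. The test function there is modelled on that of [BL], and comparing a test function with a flow is a standard device in metastability, see e.g. [S]. We control the error in this comparison by the entropy dissipation, which avoids estimates of individual exit rates.

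## 2. One-well estimates

Set
$$\mathrm{osc}_\zeta f=\max_{x,y}|f(\zeta+x)-f(\zeta+y)|,\qquad \mathcal O(f)=\frac1Z\sum_\zeta\mu(\zeta)(\mathrm{osc}_\zeta f)^2 .$$
By (1.1) and the definition of resistance, $\mathcal O(f)\le R\,\mathcal E(f)$. The graph plays no other role in this section.

**Proposition 2.1.** *For every $f$ there are numbers $a_x$ such that*
$$\sum_x\nu\big[\iota_xM^{-2}(f-a_x)^2\big]\lesssim\mathcal O(f). \tag{2.1}$$
*Moreover,*
$$\nu[M^{-2}f^2]\lesssim\mathcal O(f)+L^{-2}\nu[f^2]. \tag{2.2}$$

We use repeatedly that $\mu(k)\asymp(1+k)^{-b}$. In particular $\mu(\zeta+x)\asymp\mu(\zeta)$, and
$$\sum_{i\ge k}\mu(i)\lesssim(1+k)\mu(k),\qquad \sum_{i\ge k}(1+i)\mu(i)\lesssim(1+k)^2\mu(k). \tag{2.3}$$

### 2.1. Two elementary lemmas

Put $n=L-1$ and $\alpha=\min(1,\rho-\rho_c)/10$, so that $N\ge(\rho_c+8\alpha)n$ for large $L$.

**Lemma 2.2.** *There is $\lambda>0$ such that, for independent $\xi_i$ with law $\mu$ and all $j\ge0$, $K>0$, $s\in\mathbb R$,*
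$$\mathbb P\Big(\max_{i\le j}\xi_i\le K,\ \sum_{i\le j}\xi_i\ge(\rho_c+\alpha)j+s\Big)\le e^{-\lambda s/K}.$$

*Proof.* Choose $\lambda$ with $e^\lambda\rho_c\le\rho_c+\alpha$. Then $\mathbb E[e^{\lambda\xi_1/K};\xi_1\le K]\le1+\lambda(\rho_c+\alpha)/K$. Apply Markov's inequality. ∎

For $k=0$ or $k=2$, the lemma gives
$$Z\,\nu[\iota_xM^{-k};\,K/2<M\le K]\lesssim K^{-b-k}e^{-7\alpha\lambda n/K}.$$
Summing over dyadic $K$ yields the upper bounds in
$$Z\asymp L^{1-b},\qquad \nu[\iota_xM^{-2}]\lesssim L^{-3}. \tag{2.4}$$
For the lower bound on $Z$, note that $n$ independent variables have sum at most $(\rho_c+\alpha)n$ and maximum below $\alpha n$ with probability tending to one. The remaining particles can then be put on any of the $L$ vertices.

The next statement is a weighted form of the classical cycle lemma.

**Lemma 2.3.** *Let $\eta_1,\dots,\eta_n\ge0$ be arranged on a circle, with average $\bar\rho$. There is a probability $(p_s)$ on the circle such that $p_s\le(1+\eta_s)/(\alpha n)$ and, whenever $p_s>0$,*
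$$\eta_s+\dots+\eta_{s+j-1}\ge(\bar\rho-\alpha)j\qquad\text{for all }j.$$

*Proof.* Extend $\eta$ periodically. Let $T_s=\sum_{1\le i<s}(\eta_i-\bar\rho+\alpha)$, $T^*_s=\min_{s'\ge s}T_{s'}$, and $p_s=(T^*_{s+1}-T^*_s)/(\alpha n)$. These numbers sum to one over a period. If $p_s>0$, then $T^*_s=T_s$, which is the required lower bound, and $T^*_{s+1}-T^*_s\le T_{s+1}-T_s\le\eta_s+1$. ∎

### 2.2. Proof of Proposition 2.1

For each $x$ fix a cyclic order on $V\setminus\{x\}$. For $\xi\in\mathbb N^{V\setminus\{x\}}$ with $|\xi|:=\sum_y\xi_y\le N$, let $\hat\xi\in\Omega$ be obtained by putting the remaining particles at $x$. Let $a_x$ be a median of $f(\hat\xi)$ under $\mu$, where $f(\hat\xi):=0$ if $|\xi|>N$.

Given a starting point $s$, label the vertices $1,\dots,n$ from $s$, and put $S'_j=\xi_1+\dots+\xi_j$. Let
$$G_s=\{\xi:\ S'_j\le(\rho_c+\alpha)j+C_0\ \text{ and }\ \xi_j\le\alpha j+C_0\ \text{ for all }j\le n\}.$$
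By the strong law of large numbers we can fix an integer $C_0$ with $\mu(G_s)\ge3/4$. Since $a_x$ is a median, for every real $v$,
$$(v-a_x)^2\le4\sum_{\xi\in G_s}\mu(\xi)\,(v-f(\hat\xi))^2. \tag{2.5}$$

**Step 1: the paths.** Put $D=2C_0+4$. Call $(x,\eta)$ *admissible* if $K:=\eta_x$ equals $M$ and one of the following holds:

- (a) $K\ge\alpha n$;
- (b) $K\le2\alpha n$, and $\eta_y\le K-D$ for all $y\ne x$.

For such a pair, choose $s$ according to Lemma 2.3, with $\bar\rho=(N-K)/n$. Then $S_j:=\eta_1+\dots+\eta_j\ge(\bar\rho-\alpha)j$.

For $\xi\in G_s$ we join $\eta$ to $\hat\xi$ as follows. For $j=1,\dots,n$, first move the $\eta_j$ particles of vertex $j$ to $x$, one at a time. Then move $\xi_j$ particles from $x$ to $j$.

After vertex $j$ has been treated, $x$ holds
$$z_j=K+S_j-S'_j\ge K+(\bar\rho-\rho_c-2\alpha)j-C_0$$
particles. Let $t$ be the number of particles at $x$ at any moment during the treatment of $j$. Then $t\ge\min(z_{j-1},z_j)$.

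In case (a), the lower bound on $z_j$ is affine in $j$. Inspecting $j=0$ and $j=n$ gives $t\ge\alpha n/2$.

In case (b) we have $\bar\rho\ge\rho_c+6\alpha$, so
$$t\ge K-C_0-1+4\alpha j\ge K/2+4\alpha j .$$
This exceeds every $\eta_i$ and every $\xi_i$ with $i\le j$. Hence $x$ is the unique maximizer all along the path.

In both cases the path is well defined. Also $t\ge K+S_{j-1}-S_j'\ge S_j-S'_j$. Therefore
$$K+j+S_j+S'_j\lesssim t\le K+S_j. \tag{2.6}$$

Each step joins two configurations $\zeta+x$ and $\zeta+y$, where $y$ is the vertex being treated. We attach to it the value $t=\zeta_x$. By (2.6), the $i$-th step has $t\gtrsim\max(K,i)$, so $\sum_{\rm steps}K/t^2\lesssim1$. Schwarz' inequality and (2.5) give
$$\frac{(f(\eta)-a_x)^2}{K^2}\lesssim\sum_sp_s\sum_{\xi\in G_s}\mu(\xi)\sum_{\rm steps}\frac{t^2}{K^3}(\mathrm{osc}_\zeta f)^2. \tag{2.7}$$

**Step 2: counting.** Multiply (2.7) by $\mu(\eta)$ and sum over admissible pairs. Fix $\zeta$, $x$, $y$, the label $j$ of $y$, and the direction of the step. These determine $s$. Put $\sigma=\zeta+y$.

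The remaining variables are $\eta_1,\dots,\eta_j$ and $\xi_j,\dots,\xi_n$. Depending on the direction, they satisfy $\eta_j\ge\sigma_y$ or $\xi_j\ge\sigma_y$. We have
$$\mu(\eta)\mu(\xi)=\mu(\sigma)\,\frac{\mu(K)}{\mu(t)}\,\frac{\mu(\eta_j)\mu(\xi_j)}{\mu(\sigma_y)}\prod_{i<j}\mu(\eta_i)\prod_{i>j}\mu(\xi_i),$$
and
$$p_s\,\frac{t^2}{K^3}\,\frac{\mu(K)}{\mu(t)}\lesssim\frac{1+\eta_1}{Lt}\Big(\frac tK\Big)^{b+3}.$$

We claim that the factor $(t/K)^{b+3}$ has bounded sum against the weights of $\eta_2,\dots,\eta_{j-1}$. In case (a) it is itself bounded.

In case (b), $S_j\ge(\rho_c+5\alpha)j$. Together with (2.6) this gives $S_j-(\rho_c+\alpha)j\ge c_0(t-K)$, where $c_0=4\alpha/(\rho_c+5\alpha)$. Suppose $2^k\le t/K<2^{k+1}$. Then all $\eta_i\le2^{-k}t$, and
$$\eta_2+\dots+\eta_{j-1}\ge(\rho_c+\alpha)j+c_0t-3\cdot2^{-k}t .$$
By Lemma 2.2 this event has weight at most $e^{-\lambda(c_02^k-3)}$. Summing over $k$ proves the claim.

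Now sum over the other variables, using (2.3). The coefficient of $\mu(\sigma)(\mathrm{osc}_\zeta f)^2$ is at most a constant times
$$\frac{(1+\sigma_y)(1+\sigma_y\mathbf 1_{j=1})}{Lt}.$$
By (2.6), $j\lesssim t$ and $\sigma_y\lesssim t$, so the sum over $j$ is $\lesssim(1+\sigma_y)/L$.

Given $\sigma$, there are $O(1)$ choices of $x$: it is the unique maximizer of $\sigma$, or it carries at least $\alpha n/2$ particles. Finally $\sum_y(2+\zeta_y)\lesssim L$. We conclude that
$$\sum_{(x,\eta)\text{ admissible}}\mu(\eta)\,\eta_x^{-2}(f(\eta)-a_x)^2\lesssim Z\,\mathcal O(f). \tag{2.8}$$

**Step 3: the other pairs.** For $0\le i\le D$, let $E_i$ be the set of pairs $(x,\eta)$ with $\eta_x\le\alpha n+i$ and $\eta_y\le\eta_x-i$ for all $y\neq x$. Put
$$I_i=\sum_{(x,\eta)\in E_i}\iota_x(\eta)\mu(\eta)\,\eta_x^{-2}(f(\eta)-a_x)^2 .$$
For $(x,\eta)\in E_i$ with $i<D$, choose $y\ne x$ with probability $\eta_y/(N-\eta_x)\lesssim\eta_y/L$. Then $(x,\eta^{yx})\in E_{i+1}$, and
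$$(f(\eta)-a_x)^2\le2(f(\eta)-f(\eta^{yx}))^2+2(f(\eta^{yx})-a_x)^2 .$$
The first term contributes $\lesssim Z\mathcal O(f)$, because $\sum_x\iota_x=1$. For the second, a given image $\eta'$ receives total weight $\lesssim\mu(\eta')\sum_y(1+\eta'_y)/L\lesssim\mu(\eta')$, and $\eta_x\geq\eta'_x/2$. Thus $I_i\lesssim Z\mathcal O(f)+I_{i+1}$.

All pairs in $E_D$ are admissible. Hence $I_0\lesssim Z\mathcal O(f)$, and together with (2.8) this proves (2.1).

**Step 4: proof of (2.2).** For $\xi\in G_s$ we have $\hat\xi_x\ge\alpha n$, and $\mu(\xi)\lesssim L\nu(\hat\xi)$ by (2.4). A configuration has $O(1)$ vertices with at least $\alpha n$ particles. So (2.5) with $v=0$ gives $\sum_xa_x^2\lesssim L\nu[f^2]$. Combining this with (2.1) and (2.4) gives (2.2). ∎

### 2.3. Proof of Theorem 1.1

Inequality (1.2) follows from (2.1) and $M\le N$.

For (1.3) we use Miclo's criterion [Mi]. For positive weights $\omega$, the inequality
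$$\mathrm{Ent}_\mu(g^2)\le C\sum_k\mu(k)\omega(k)(g(k+1)-g(k))^2$$
holds on $\mathbb N$ with some finite $C$ provided that, with $\bar\mu_k=\mu([k+1,\infty))$,
$$\sup_k\ \bar\mu_k\log(1/\bar\mu_k)\sum_{i\le k}\frac1{\mu(i)\omega(i)}<\infty .$$
This is satisfied by $\omega(k)=(1+k)^2\log(2+k)$. The inequality tensorizes.

We pass to the product measure through a quadratic partition of unity, as in the IMS localization formula. Normalize $\nu[f^2]=1$ and set
$$S(\eta)=\sum_y\eta_y^4,\qquad w_x=\frac{\eta_x^2}{\sqrt S},\qquad v_x=w_x\sqrt{\mu(\eta_x)} .$$
On $\mathbb N^{V\setminus\{x\}}$ define $g_x(\xi)=Z^{-1/2}(fv_x)(\hat\xi)$ if $|\xi|\le N$, and $g_x(\xi)=0$ otherwise. Note that $g_x$ also vanishes when $|\xi|=N$.

We have $\sum_xw_x^2=1$ and $\mu[g_x^2]=\nu[f^2w_x^2]\le1$. Write $f^2=Zg_x^2/(w_x^2\mu(\eta_x))$. Using $Z\le1$, $\sum_xw_x^2\log w_x^{-2}\le\log L$ and $\log(1/\mu(\eta_x))\lesssim\log L$, we obtain
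$$\mathrm{Ent}_\nu(f^2)\le\sum_x\mathrm{Ent}_\mu(g_x^2)+C\log L .$$
The tensorized inequality bounds the sum on the right by
$$\frac{C\log L}{Z}\sum_\zeta\mu(\zeta)\sum_{x\ne y}\frac{(1+\zeta_y)^2}{\mu(\zeta_x)}\big[(fv_x)(\zeta+y)-(fv_x)(\zeta+x)\big]^2. \tag{2.9}$$
The bracket equals
$$[f(\zeta+y)-f(\zeta+x)]\,v_x(\zeta+x)+f(\zeta+y)\,[v_x(\zeta+y)-v_x(\zeta+x)] .$$

Evaluate $S$ and $M$ at $\zeta$, so that $S\ge\max(M^4,N-1)$. Then
$$\sum_x\frac{v_x(\zeta+x)^2}{\mu(\zeta_x)}\lesssim\sum_x\frac{(1+\zeta_x)^4}{S}\lesssim1 .$$
Since $\sum_y(1+\zeta_y)^2\lesssim L^2$, the first term contributes $\lesssim L^2\log L\;\mathcal O(f)$ to (2.9).

Adding a particle changes $S$ by $O(M^3)$, and $\mu(k+1)/\mu(k)=1+O(1/(k+1))$. Hence
$$\sum_{x\neq y}\frac{[v_x(\zeta+y)-v_x(\zeta+x)]^2}{\mu(\zeta_x)}\lesssim\sum_x\Big(\frac{(1+\zeta_x)^2}{S}+\frac{(1+\zeta_x)^4}{M^2S}\Big)\lesssim\frac L{M^3}.$$
Change variables to $\eta=\zeta+y$ and use $\sum_y\eta_y^2\le NM$. The second term then contributes $\lesssim L^2\log L\;\nu[M^{-2}f^2]$. Now (2.2) gives (1.3). ∎

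## 3. Proof of Theorem 1.2

Let $b'=\min(b,5/2)$ and $\delta=L^{-2\epsilon}$. We take $\epsilon=\epsilon(b)$ so small that $\delta^{-k}L^{2-b'}\le1$ for each of the finitely many exponents $k$ met below.

Under (G) we have $1/\theta\lesssim q\le L^{o(1)}/\theta$. On the cycle this follows from $R(0,j)=2j(L-j)/L$. In particular
$$qRL^2\le\delta^3. \tag{3.1}$$

Call a function *invariant* if it is invariant under the automorphisms of $(V,r)$. Fix $o\in V$. Let $f_t$ be the density of $\nu_oP_t$ with respect to $\nu$, and put $p_t(x)=\nu[f_t\iota_x]$. The densities $f_t$ average to $1$ as $o$ varies, so transitivity gives
$$\nu[f_tF]=\nu[F]\qquad\text{for invariant }F. \tag{3.2}$$
Since $f_0\le L$, entropy dissipation gives
$$\int_0^\infty\mathcal E(\sqrt{f_t})\,dt\le\tfrac14\log L. \tag{3.3}$$

The key estimate is the following.

**Proposition 3.1.** *There are functions $\Psi_x:\Omega\to[0,1]$ with $\sum_x\Psi_x\le2$, and an invariant event $\mathcal W$ with $\nu(\mathcal W^c)\lesssim\delta$, such that:*

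*(a) on $\mathcal W$ the maximizer is unique and $\Psi_x=\iota_x$;*

*(b) for all $t$ and all $\varphi:V\to[-1,1]$, the function $\Psi_\varphi=\sum_x\varphi(x)\Psi_x$ satisfies*
$$\Big|\mathcal E(f_t,\Psi_\varphi)+\sum_xp_t(x)\,Q\varphi(x)\Big|\lesssim\delta\big(q+\mathcal E(\sqrt{f_t})\big).$$

We first show that it implies parts 1–3 of the theorem.

### 3.1. From the flux estimate to total variation

Let $f$ be any density and $p(x)=\nu[f\iota_x]$. Then $\nu_x[f]=Lp(x)$. By Schwarz' inequality and (1.2),
$$\begin{aligned}\|f\nu-\nu_p\|&\le\frac1L\sum_x\nu_x\big|f-\nu_x[f]\big|\\&\le\frac2L\sum_x\nu_x\big|f-\nu_x[\sqrt f]^2\big|\lesssim\big(RL^2\mathcal E(\sqrt f)\big)^{1/2}.\end{aligned} \tag{3.4}$$

**Part 1.** By linearity it suffices to start from $\nu_o$. Let $|\varphi|\le1$ and $\varphi_s=e^{(t-s)Q}\varphi$. Then
$$\frac d{ds}\nu[f_s\Psi_{\varphi_s}]=-\mathcal E(f_s,\Psi_{\varphi_s})-\nu[f_s\Psi_{Q\varphi_s}] .$$
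By Proposition 3.1(a) and (3.2), $\nu[f_s\Psi_\phi]=\sum_xp_s(x)\phi(x)+O(\delta\max|\phi|)$ for every $\phi$. So the derivative is $O(\delta(q+\mathcal E(\sqrt{f_s})))$. Integrating, and using (3.3),
$$\|p_t-e^{tQ}(o,\cdot)\|\lesssim\delta\,(qt+\log L). \tag{3.5}$$

Let $\tau=\delta/q$. Where $\iota_o=1$ we have $f_s\le L=f_0$. Therefore, for $s\le\tau$,
$$\|f_s\nu-f_0\nu\|\le\nu[f_s;\iota_o<1]\le1-p_s(o)+\nu(\mathcal W^c)\lesssim\delta\log L .$$
By contraction, the same bound holds for $f_{t+s}$ and $f_t$.

By (3.3), each interval $[t,t+\tau]$ contains a time $s$ with $\mathcal E(\sqrt{f_s})\le\tau^{-1}\log L$. At that time (3.1) and (3.4) give $\|f_s\nu-\nu_{p_s}\|\lesssim\delta\log L$. Together with (3.5), this proves part 1 for $t\le\theta\log^2L$, with error $\delta L^{o(1)}$.

Finally, $Q(x,y)\ge\kappa/R$. So the chain $Q$ is refreshed to a uniform vertex at rate at least $\kappa L/R\asymp1/\theta$. At time $\theta\log^2L$ both laws in part 1 are therefore within $\delta L^{o(1)}$ of $\nu$, and they remain so afterwards.

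**Part 2.** Let $H(t)$ be the relative entropy of $P_t(\eta,\cdot)$. Then $H(0)\le\log(1/\mu(\eta))\lesssim L$. By (1.3),
$$H'(t)\le-\frac{H(t)-C\log L}{CRL^2\log L}.$$
Since $\tau\ge\delta^{-2}RL^2$, it follows that $H(\tau/2)\lesssim\log L$.

Hence at some time $s\in[\tau/2,\tau]$ the density $f$ of $P_s(\eta,\cdot)$ satisfies $\mathcal E(\sqrt f)\lesssim\tau^{-1}\log L$. By (3.4), it is within $O(\delta\log L)$ of some $\nu_p$. Now apply the bound $\delta L^{o(1)}$ just proved, using $qs\le\delta$ and $\tau\lesssim\delta\theta$.

**Part 3.** Give $V$ the uniform probability, and set $I\varphi=\sum_x\varphi(x)\iota_x$. The map $I$ preserves means and contracts every $L^p$ norm. By Proposition 3.1(a), $\|I\varphi\|_2=(1+o(1))\|\varphi\|_2$.

By part 1, the operator $P_tI-Ie^{tQ}$ has norm $o(1)$ in $L^1$. Its norm in $L^\infty$ is at most $2$. By interpolation, its norm in $L^2$ is $o(1)$, uniformly in $t$.

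Let $\lambda=\mathrm{gap}(Q)\le2q$, $\lambda'=\mathrm{gap}(\mathcal L)$ and $t=1/\lambda$. Applying the operator bound to an eigenfunction of $Q$ gives $e^{-\lambda't}\ge e^{-1}-o(1)$. In particular $\lambda'\lesssim q$.

Conversely, let $f$ be a normalized eigenfunction for $\lambda'$, and put $\varphi(x)=\nu_x[f]$. Then $\varphi$ has mean zero and norm at most one. By (1.2) and (3.1), $\|f-I\varphi\|_2^2\lesssim RL^2\lambda'=o(1)$. Hence $e^{-\lambda't}=\|P_tf\|_2\le e^{-1}+o(1)$.

### 3.2. Regular configurations

For $h:V\to[0,1]$ and $k\in\{\delta^3m,\delta^5m\}$ we have
$$\mu\Big(\Big|\sum_zh(z)\big(\xi_z\mathbf 1_{\xi_z\le k}-\rho_c\big)\Big|>k/\delta\Big)\le2e^{-c/\delta} \tag{3.6}$$
for some $c>0$. Indeed, the mean of the sum is $O(Lk^{2-b})=o(k/\delta)$, its variance is $O(L^{4-b'})$, and Bernstein's inequality applies.

Define
$$Y_{xy}(\xi)=\sum_{z\ne x,y}h_{xy}(z)(\xi_z-\rho_c).$$
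Let $G_{xy}$ be the set of $\xi\in\mathbb N^{V\setminus\{x,y\}}$ such that
$$\max_z\xi_z\le\delta^3m,\qquad |Y_{xy}(\xi)|\le\delta^2m,\qquad |Y_{yx}(\xi)|\le\delta^2m .$$
By (3.6) and the tail bound (2.3), $\mu(G_{xy})\ge1-O(\delta)$.

Call $\zeta$ *regular for* $\{x,y\}$ if its restriction to $V\setminus\{x,y\}$ lies in $G_{xy}$. Since $h_{xy}+h_{yx}=1$, we then have $\zeta_x+\zeta_y=m+O(\delta^2m)$. Suppose $\zeta_x\ge\zeta_y$. We say that $\zeta$ is of *type I* if $\zeta_y\le\delta m$, and of *type II* otherwise. If $\zeta$ is regular for no pair, it is *irregular*.

To remove irregular configurations we need a family $\mathcal T$ of triples $(h_1,h_2,h_3)$ of $[0,1]$-valued functions with disjoint supports. We require two properties. First, any three distinct vertices can be ordered so that $h_i(x_i)=1$, $i=1,2,3$, for some triple. Second,
$$\sum_{\mathcal T}\ \max_i\mathcal D(h_i)\prod_i|\mathrm{supp}\,h_i|\le L^{3+o(1)}/R. \tag{3.7}$$

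If $R=L^{o(1)}$, take all triples of indicators of distinct vertices.

On the cycle, use indicators when two of the three vertices are at distance less than $20$. This costs $O(L^2)$ in (3.7). Otherwise the smallest distance lies in $[10\ell,20\ell)$ for some dyadic $\ell$. For each such $\ell$, fix a partition of the cycle into arcs with lengths in $[\ell,2\ell]$. To each arc attach the piecewise linear function equal to $1$ on the arc and to $0$ at distance at least $\ell$ from it. We need $O((L/\ell)^2)$ triples at this scale, with supports of size $O(\ell)$ and energies $O(1/\ell)$. The total cost is $O(L^2\log L)$, which gives (3.7).

Call $\zeta$ *exceptional* if the deviation in (3.6) occurs, for either value of $k$, for one of the following functions: some $h_{xy}\mathbf 1_{V\setminus\{x,y\}}$, or the image under an automorphism of a function appearing in $\mathcal T$. There are polynomially many such functions. Let
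$$\mathcal R=\{\zeta+z:\ \zeta\text{ exceptional},\ z\in V\}.$$
This event is invariant, and $\nu(\mathcal R)\le L^Ce^{-c/\delta}$. All quantities summed below are bounded by powers of $L$, so transitions with an endpoint in $\mathcal R$ are negligible.

A non-exceptional $\zeta$ with at most two vertices above $\delta^3m$ is regular for its two fullest vertices.

We also need the following bound. For $j=2,3$ and distinct vertices $x_1,\dots,x_j$,
$$\frac1Z\,\mu\big(\text{each }x_i\text{ holds more than }\delta^5m\big)\lesssim\delta^{-5jb}L^{b-1}L^{-b}L^{(j-1)(1-b)}, \tag{3.8}$$
where the event is restricted to configurations with $N$, or with $N-1$, particles. To see this, bound the weight at $x_1$ by $C(\delta^5m)^{-b}$ and sum freely over the other coordinates.

Let $\mathcal W$ be the set of $\eta\notin\mathcal R$ with at most one vertex above $\delta^5m$. By (3.8) with $j=2$, $\nu(\mathcal W^c)\lesssim\delta$. Each $\eta\in\mathcal W$ has exactly one such vertex, and it holds $m(1+O(\delta^2))$ particles.

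Thus $\mathcal W$ is contained in the disjoint union over $x$ of the events
$$\{\eta_y\le\delta^5m\text{ for all }y\neq x,\ \ |\eta_x-m|\le\delta m\}.$$
By (3.6), each of these has $\mu$-weight $Am^{-b}(1+O(\delta))$. This gives a quantitative form of the known asymptotics [AL]:
$$Z=LAm^{-b}(1+O(\delta)). \tag{3.9}$$

**Lemma 3.2.** *There is an invariant function $\Theta:\Omega\to[0,1]$ such that:*

1. *$\Theta(\zeta+z)=0$ for all $z$ if $\zeta$ is irregular;*
2. *$\Theta(\zeta+z)=1$ if $\zeta+z\notin\mathcal R$ and $\zeta$ has at most two vertices above $\delta^5m$;*
3. *$\mathcal E(\Theta)\lesssim\delta^2q$.*

*Proof.* Let $\chi$ equal $0$ below $\delta^3m/4$, equal $1$ above $\delta^3m/2$, and be linear in between. Set
$$g(\eta)=\max_{\mathcal T}\prod_{i=1}^3\chi\Big(\sum_zh_i(z)(\eta_z-\rho_c)\Big).$$
Let $\Theta$ be the average of $(1-g)\mathbf 1_{\mathcal R^c}$ over all automorphisms.

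Suppose $\zeta$ is irregular and not exceptional. Then it has three vertices above $\delta^3m$. For the corresponding triple, each sum is at least $\delta^3m-\delta^4m$. So $g(\zeta+z)=1$, which proves 1.

Suppose $\zeta$ is not exceptional and $\mathrm{supp}\,h_i$ contains no vertex above $\delta^5m$. Then the $i$-th sum at $\zeta+z$ is at most $\delta^4m+1$, and the product vanishes for all $z$. This proves 2.

The energy of a maximum is at most the sum of the energies, and averaging does not increase the energy. By the previous observation, a triple contributes only at those $\zeta$ with a vertex above $\delta^5m$ in each support. There its energy is $\lesssim(\delta^3m)^{-2}\max_i\mathcal D(h_i)$. By (3.7) and (3.8) with $j=3$, up to negligible terms,
$$\mathcal E(\Theta)\lesssim\delta^{-6-15b}L^{-2}L^{1-2b}L^{3+o(1)}/R=\delta^{-6-15b}L^{2-b+o(1)}/\theta .$$
This proves 3. ∎

### 3.3. Proof of Proposition 3.1

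**The test function.** Let $w(u)=B^{-1}u^b(1-u)^b\mathbf 1_{[0,1]}(u)$ and
$$W(u)=\int_{-\infty}^{(u-2\delta)/(1-4\delta)}w(s)\,ds .$$
Thus $W=0$ below $2\delta$ and $W=1$ above $1-2\delta$. Define $\psi_x(\eta)$ as follows.

- If $x$ is the only vertex above $\delta m$, set $\psi_x=1$.
- If exactly two vertices $x,y$ are above $\delta m$, set $\psi_x=W((\eta_x+Y_{xy}(\eta))/m)$, and symmetrically for $\psi_y$.
- All other values are $0$.

Put $\Psi_x=\Theta\psi_x$ and $\psi_\varphi=\sum_x\varphi(x)\psi_x$. Part (a) follows from Lemma 3.2.

If $\zeta$ is of type I with fullest vertex $x$, then $\psi_\varphi(\zeta+z)=\varphi(x)$ for all $z$, because $W$ is flat near $0$ and $1$. If $\zeta$ is of type II for $\{x,y\}$, then
$$\psi_x(\zeta+z)=W\Big(\frac{\zeta_x+Y_{xy}(\zeta)+h_{xy}(z)}m\Big), \tag{3.10}$$
and likewise for $\psi_y$.

**The test flow.** Define
$$J_\varphi(\zeta,z)=\sum_{\{x,y\}:\ \zeta\text{ regular for }\{x,y\}}(\varphi(x)-\varphi(y))\,\beta_{xy}(\zeta)\,h_{xy}(z),\qquad \beta_{xy}(\zeta)=\frac{\kappa Z}{L\,\mu(\zeta_x)\mu(\zeta_y)} .$$
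Reversing the order of a pair changes $J_\varphi(\zeta,\cdot)$ only by a constant.

Recall that $\mathcal D(u,h_{xy})=(u(x)-u(y))/R(x,y)$. For a fixed pair and a fixed $\xi\in G_{xy}$, the sum of $f(\zeta+x)-f(\zeta+y)$ over the possible values of $\zeta_x$ telescopes. We get the exact identity
$$\frac1Z\sum_\zeta\mu(\zeta)\,\mathcal D\big(f(\zeta+\cdot),J_\varphi(\zeta,\cdot)\big)=\frac1L\sum_{x\ne y}Q(x,y)(\varphi(x)-\varphi(y))F_{xy}. \tag{3.11}$$
Here $F_{xy}=\sum_{\xi\in G_{xy}}\mu(\xi)f(\eta^\xi)$, where $\eta^\xi$ agrees with $\xi$ off $\{x,y\}$, is empty at $y$, and has all remaining particles at $x$.

By (2.4), $\mu(\xi)\lesssim\nu_x(\eta^\xi)$. Also $\mu(G_{xy})=1-O(\delta)$. So for $f\geq0$,
$$|F_{xy}-\nu_x[f]|\lesssim\nu_x\big|f-\nu_x[f]\big|+\delta\,\nu_x[f] .$$
Take $f=f_t$. By (3.4) and (3.1), the right side of (3.11) equals
$$-\sum_xp_t(x)\,Q\varphi(x)+O\big(\delta(q+\mathcal E(\sqrt{f_t}))\big). \tag{3.12}$$

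**Comparing the two.** For fixed $\zeta$, let $\nabla$ denote the difference between the values at $z$ and at $z'$. Put
$$e(\zeta;z,z')=\sup_{|\varphi|\le1}\big|\nabla\Psi_\varphi(\zeta+\cdot)-\nabla J_\varphi(\zeta,\cdot)\big|,$$
$$\mathrm{Err}(\eta)=\sum_{z,z'}r(z,z')\,c(\eta_z)\,e(\eta-z;z,z')^2 ,$$
where $\eta-z$ is $\eta$ with one particle removed from $z$. The function $\mathrm{Err}$ is invariant.

Write $\nabla f=(\sqrt{f(\zeta+z)}+\sqrt{f(\zeta+z')})\,\nabla\sqrt f$ and apply Schwarz' inequality. This shows that $\mathcal E(f_t,\Psi_\varphi)$ differs from the left side of (3.11) by at most
$$\big(2\,\mathcal E(\sqrt{f_t})\,\nu[f_t\,\mathrm{Err}]\big)^{1/2}.$$
In view of (3.2) and (3.12), part (b) will follow from
$$\nu[\mathrm{Err}]=\frac1Z\sum_\zeta\mu(\zeta)\sum_{z,z'}r(z,z')\,e(\zeta;z,z')^2\lesssim\delta^2q. \tag{3.13}$$

Irregular $\zeta$ contribute nothing to (3.13). For regular $\zeta$, write
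$$\nabla\Psi_\varphi=\Theta(\zeta+z)\nabla\psi_\varphi+\psi_\varphi(\zeta+z')\nabla\Theta .$$
The last term contributes $\lesssim\mathcal E(\Theta)\lesssim\delta^2q$. It remains to bound $\Theta\nabla\psi_\varphi-\nabla J_\varphi$. We use $\sum_{y\ne x}1/R(x,y)\asymp L^{b+1}q$.

**Type I.** Let $x$ be the fullest vertex. Here $\nabla\psi_\varphi=0$, and every pair appearing in $J_\varphi$ has the form $\{x,y\}$. Moreover,
$$\beta_{xy}\lesssim\beta(\zeta_y),\qquad \beta(k):=L^{-b-1}(1+k)^b\,\mathbf 1_{k\le\delta m}.$$
By Minkowski's inequality, the inner sum in (3.13) is $\lesssim\big(\sum_{y\ne x}\beta(\zeta_y)R(x,y)^{-1/2}\big)^2$.

We have $\mu(\zeta_x)/Z\lesssim1/L$, so the other coordinates may be summed as independent variables. Under $\mu$,
$$\mu[\beta^2]\lesssim\delta^{b+1}L^{-b-1},\qquad \mu[\beta]\lesssim\delta L^{-b}.$$
Separating diagonal and off-diagonal terms, type I contributes
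$$\lesssim L^{b+1}q\,\big(\delta^{b+1}L^{-b-1}+L\,\delta^2L^{-2b}\big)\lesssim\delta^2q .$$

**Type II.** Now only one pair $\{x,y\}$ appears in $J_\varphi$. Suppose $\zeta_x\ge\zeta_y$ and put $v=\zeta_y/m>\delta$.

The arguments of $W$ in (3.10) are $1-v+O(\delta^2)$ for $\psi_x$ and $v+O(\delta^2)$ for $\psi_y$. At such points $W'=w(v)+O(\delta v^{b-1})$. By (3.9) and the definition of $\kappa$, also $m\beta_{xy}=w(v)+O(\delta v^{b-1})$. Therefore
$$|\nabla\psi_x|+|\nabla\psi_y|\lesssim\frac{v^{b-1}}L|\nabla h_{xy}|,\qquad |\nabla\psi_\varphi-\nabla J_\varphi|\lesssim\delta\,\frac{v^{b-1}}L|\nabla h_{xy}|. \tag{3.14}$$

Let $\xi$ be the restriction of $\zeta$ to $V\setminus\{x,y\}$. Then $\mu(\zeta)\lesssim L^{-b}\mu(\zeta_y)\mu(\xi)$, and $\sum_{k\le N}\mu(k)(k/L)^{2b-2}\lesssim L^{1-b}$. Hence
$$\frac1Z\sum_{\zeta\text{ of type II}}\mu(\zeta)\,\frac{v^{2b-2}}{L^2R(x,y)}\lesssim q. \tag{3.15}$$
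So the term $\nabla\psi_\varphi-\nabla J_\varphi$ contributes $\lesssim\delta^2q$.

The only term left is $(1-\Theta)\nabla\psi_\varphi$. By Lemma 3.2, outside $\mathcal R$ it vanishes unless $\max\xi>\delta^5m$. That event has $\mu$-probability $\lesssim L(\delta^5m)^{1-b}\lesssim\delta^2$. Restricting the sum (3.15) to it gives the bound $\delta^2q$. This proves (3.13) and the proposition. ∎

### 3.4. The entropy dissipation constant

We prove part 4 of Theorem 1.2. Rothaus' inequality [R] states that
$$\mathrm{Ent}_\nu(f^2)\le\mathrm{Ent}_\nu\big((f-\nu[f])^2\big)+2\,\mathrm{Var}_\nu(f).$$
By part 3, $\mathrm{gap}(\mathcal L)\gtrsim1/\theta$. So (1.3) gives $\mathrm{Ent}_\nu(f^2)\lesssim\theta\log L\;\mathcal E(f)$, which implies the upper bound on $\gamma$.

For the lower bound take $g_x=(\Psi_x+L^{-1/2})^2$. By symmetry $\nu[g_x]\asymp1/L$. Also $g_x\ge1$ on an event of probability at least $1/(2L)$. Hence $\mathrm{Ent}_\nu(g_x)\gtrsim L^{-1}\log L$.

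We always have $\nabla g_x\,\nabla\log g_x\lesssim(\nabla\Psi_x)^2\log L$, and the logarithm can be dropped when $|\nabla\Psi_x|\le L^{-1/2}$. For regular $\zeta$ we have $|\nabla\psi_x|\lesssim1/L$. Therefore
$$\nabla g_x\,\nabla\log g_x\lesssim(\nabla\psi_x)^2+\psi_x(\zeta+z')^2(\nabla\Theta)^2\log L .$$
For irregular $\zeta$ the left side vanishes. By (3.14), (3.15) and Lemma 3.2,
$$\sum_x\mathcal E(g_x,\log g_x)\lesssim q .$$
The $L$ terms are equal, so $\gamma(L,N)\gtrsim q^{-1}\log L$. This completes the proof of Theorem 1.2. ∎

### 3.5. Proof of Corollary 1.3

Under $\nu_x$, the vertex $x$ is the unique maximizer with probability $1-O(\delta)$. This has two consequences.

First, by parts 1 and 2 of Theorem 1.2, for $t\ge L^{-\epsilon}\theta$,
$$\max_\eta\|P_t(\eta,\cdot)-\nu\|=\max_x\|e^{tQ}(x,\cdot)-\mathrm{unif}\|+O(L^{-\epsilon}). \tag{3.16}$$

Second, from $\nu_p$ the joint law of $(X_t,\eta_t)$ is within $O(L^{-\epsilon})$ of $(pe^{tQ})(y)\,\nu_y(\eta)$. By the Markov property, the law of $X$ at any $k$ times is then within $O(kL^{-\epsilon})$ of that of the chain $Q$.

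(a) On the complete graph, $R(x,y)=2$. On tori with $d\ge2$, the standard Green function asymptotics give $R\sim R_*$ and $\sum_{y\ne x}1/R(x,y)\sim L/R_*$. In each case $Q$ is the sum of the uniform refreshing generator, with rate $\kappa L/R\sim1/T_L$, and a symmetric generator of total rate $o(1/T_L)$. All the assertions now follow from (3.16), the statement on finite-dimensional laws, and parts 3 and 4 of Theorem 1.2.

(b) Here $Q(0,j)=\kappa L/(2j(L-j))$. For fixed $k$, the eigenvalue of $-Q/\kappa$ at frequency $k$ converges to
$$\int_0^1\frac{1-\cos2\pi ku}{2u(1-u)}\,du .$$
This gives the Lévy limit. Taking $k=1$ gives $\mathrm{gap}(Q)\lesssim\kappa\asymp L^{-b-1}$, hence the lower bounds on the relaxation and mixing times. The matching upper bounds follow from uniform refreshing at rate $\kappa L/R\asymp\kappa$, together with (3.16) and part 3. ∎
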